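\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Asymptotic property C for linear and solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\frD}{\mathfrak{D}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ev}{ev}
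\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}
\begin{abstract}
We prove that every countable linear group and every countable solvable group has asymptotic property C. This follows from a fibering theorem in which the dimension of the fibres is allowed to grow with the scale.
\end{abstract}
\maketitle

\section{Introduction}
An extension of a group with asymptotic property C by a kernel of finite asymptotic dimension again has asymptotic property C \cite{BN}. This does not cover kernels as simple as a free abelian group of infinite rank. We will allow the dimension of the kernel to grow with the scale, and obtain the following result.

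\begin{theorem}\label{thm:groups}
Let $G$ be a countable group. If $G$ is solvable, or a subgroup of $\GL_d(K)$ for a field $K$, then $G$ has asymptotic property C.
\end{theorem}

Call a family of metric spaces \emph{$k$-decomposable} if, for every $r$, its members can be covered by $k$ collections of $r$-disjoint pieces such that the pieces have finite asymptotic dimension uniformly. The bound on the dimension may depend on $r$. Theorem~\ref{thm:groups} is deduced from a fibering theorem.

\begin{theorem}\label{thm:main}
Let $p\colon X\to B$ be a bornologous map to a space with asymptotic property C. Suppose there is $k$ such that for every $R$ the family $\{p^{-1}(V)\mid \diam V\leq R\}$ is $k$-decomposable. Then $X$ has asymptotic property C.
\end{theorem}

\begin{cor}\label{cor:ext}
Let $1\to H\to G\to Q\to 1$ be an extension of countable groups such that $Q$ has asymptotic property C. If $H$ is $k$-decomposable for some $k$, then $G$ has asymptotic property C. This applies whenever all finitely generated subgroups of $H$ have finite asymptotic dimension.
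\end{cor}

In particular, every countable direct union of groups of finite asymptotic dimension has asymptotic property C.

The background is as follows. Asymptotic property C was introduced by Dranishnikov \cite{Dra00} as a weakening of finite asymptotic dimension. Another weakening is the finite decomposition complexity of Guentner, Tessera and Yu, which holds for all countable linear groups and all countable elementary amenable groups \cite{GTY12,GTY13}. The comparison of the two notions was begun by Dranishnikov and Zarichnyi \cite{DZ} and leads to the following problem.

\begin{question}\label{ques}
Does finite decomposition complexity imply asymptotic property C?
\end{question}

The case of $\bigoplus_{i=1}^\infty\bbZ$ was raised in \cite{DZ} and solved by Yamauchi \cite{Yam}, and Zhu and Wu treated $\bbZ\wr\bbZ$ \cite{ZW}. Asymptotic property C is preserved by products \cite{BN,Dav}, and there are fibering theorems in which one bound on the dimension of the fibres holds at all scales \cite{BN,BG}. To our knowledge the question was open both for linear and for solvable groups. Theorem~\ref{thm:groups} settles these two cases. We also obtain a positive answer for an initial part of the hierarchy $(\frD_\alpha)$ of \cite{GTY12}.

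\begin{cor}\label{cor:fdc}
Every metric space in $\frD_\alpha$ with $\alpha<\omega+\omega$ has asymptotic property C.
\end{cor}

We do not answer Question~\ref{ques} in general, nor for all elementary amenable groups.

All of this rests on one statement about covers. An $n$-dimensional subspace can be covered with $n+1$ colours. We show that all but two of these colours can be chosen in the ambient space, simultaneously for a whole family of subspaces.

\begin{theorem}\label{thm:covers}
Let $\mcX$ be a metric family of finite asymptotic dimension and let $\mcY$ be a family of subspaces of $\mcX$ with $\asdim\mcY\leq n$, where $n\geq 2$. For every $r>0$ there are $D>0$ and $r$-disjoint, $D$-bounded collections
\[\mcA_{X,1},\dots,\mcA_{X,n-1}\ \text{ in each }X\in\mcX,\qquad \mcB_{Y,1},\mcB_{Y,2}\ \text{ in each }Y\in\mcY,\]
such that every $Y\subseteq X$ in $\mcY$ is covered by $\mcA_{X,1},\dots,\mcA_{X,n-1},\mcB_{Y,1},\mcB_{Y,2}$.
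\end{theorem}

The point is that $n-1$ does not depend on $\asdim\mcX$. The method comes from Kasprowski \cite{Kas}. He sharpens a crude bound for the asymptotic dimension of a finite quotient by passing to the Higson corona, where finite quotients preserve dimension, and returning by means of \cite[Theorem 6.2]{Dra00}. Our crude bound is $\asdim\mcX$. In Section~\ref{sec:higson} we pass to a corona, on which the inclusions of the subspaces induce a light map. In Section~\ref{sec:light} we show that the obstructions to reducing the number of colours live on fibre powers of this map modulo symmetric groups. The invariance of dimension under finite quotients then forces them to vanish. This obstruction argument is modelled on Dranishnikov's extension and splitting theorems \cite{Dra91,Dra96}, which have constant coefficients.

\section{Asymptotic dimension and property C}\label{sec:asdim}
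Distinct points of a metric space are allowed to have distance zero. A \emph{metric family} is an indexed set of metric spaces. A \emph{family of subspaces} of $\mcX$ is a metric family in which each member is given as a subspace of a specified member of $\mcX$. We write $N_R(A)$ for the set of points at distance at most $R$ from some point of $A$.

\begin{defi}
A collection of subsets of a metric space is \emph{$r$-disjoint} if $d(x,y)>r$ whenever $x$ and $y$ lie in different members. It is \emph{$D$-bounded} if all members have diameter at most $D$, and \emph{bounded} if this holds for some $D$. The \emph{$r$-components} of a space are the classes of the equivalence relation generated by $d(x,y)\leq r$.
\end{defi}

\begin{defi}
Let $\mcX$ be a metric family and $X$ a metric space.
\begin{enumerate}
\item We write $\asdim\mcX\leq n$ if for every $r$ there is $D$ such that each member of $\mcX$ is covered by $n+1$ collections that are $r$-disjoint and $D$-bounded.
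\item $\mcX$ is \emph{$k$-decomposable} if for every $r$ each member of $\mcX$ is covered by $k$ collections that are $r$-disjoint, in such a way that all the sets used form a family of finite asymptotic dimension.
\item $X$ has \emph{asymptotic property C} if for every sequence $0<r_1\leq r_2\leq\cdots$ it is covered by finitely many bounded collections $\mcU_1,\dots,\mcU_m$ such that $\mcU_i$ is $r_i$-disjoint.
\end{enumerate}
\end{defi}

A map $p$ is \emph{bornologous} if there is a non-decreasing function $\rho$ such that $d(p(x),p(y))\leq\rho(d(x,y))$ for all $x,y$. The three properties above are coarse invariants and pass to subspaces. Finite asymptotic dimension also passes to finite products.

Unless another metric is named, a countable group carries a proper left-invariant metric. Two left-invariant metrics with the same bounded sets are coarsely equivalent via the identity.

We recall the classes $\frD_\alpha$. The class $\frD_0$ consists of the families of uniformly bounded spaces. For $\alpha>0$, a family lies in $\frD_\alpha$ if for every $r$ its members are covered by two $r$-disjoint collections, and the sets used form a family in $\frD_\beta$ for some $\beta<\alpha$.

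\begin{lemma}\label{lem:dec}\leavevmode
\begin{enumerate}
\item If a subspace $H$ of a metric space is $k$-decomposable, then so is $N_D(H)$.
\item A countable group whose finitely generated subgroups have finite asymptotic dimension is $1$-decomposable.
\item For finite $m$, every family in $\frD_{\omega+m}$ is $2^{m+1}$-decomposable.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), decompose $H$ at scale $r+2D$ and replace each piece by its $D$-neighbourhood. For (2), note that the $r$-components are the left cosets of a finitely generated subgroup, and that these cosets are mutually isometric.

For (3), make all decompositions at the same scale $r$. An $r$-disjoint union of $r$-disjoint collections is $r$-disjoint, so each step doubles the number of collections. Hence families in $\frD_j$ have asymptotic dimension less than $2^j$ for finite $j$. Families in $\frD_\omega$ are therefore $2$-decomposable, and the claim follows by induction on $m$.
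\end{proof}

\section{The Higson corona}\label{sec:higson}
We need a version of the Higson corona which is uniform over a family. It is a variant of the algebra of very Lipschitz sequences used by \v{S}pakula and Tikuisis \cite{ST}.

For a function $a$ on the disjoint union of the members of $\mcX$, let $\Var_R(a)$ be the supremum of $|a(x)-a(y)|$ over all $x,y$ in a common member with $d(x,y)\leq R$. A uniformly bounded sequence $(a^l)_{l\geq1}$ of such functions is a \emph{Higson sequence} if $\Var_R(a^l)\to0$ for every $R$. The complex-valued Higson sequences, modulo those with $\|a^l\|_\infty\to0$, form a commutative unital $C^*$-algebra. Its spectrum $\nu\mcX$ is the \emph{corona} of $\mcX$.

Maxima and minima of real functions on $\nu\mcX$ can be computed termwise. If a real sequence $(a^l)$ represents $a$, then looking at positive parts shows that
\begin{equation}\label{eq:sign}
a\leq0\text{ on }\nu\mcX\quad\Longleftrightarrow\quad\limsup_{l\to\infty}\ \sup a^l\leq0.
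\end{equation}
If $\mcY$ is a family of subspaces of $\mcX$, restriction of functions induces a continuous map $g\colon\nu\mcY\to\nu\mcX$.

Suppose that $\asdim\mcX\leq N$. For each $l\geq 1$ cover the members of $\mcX$ by $3l$-disjoint, $D_l$-bounded collections $\mcU^l_0,\dots,\mcU^l_N$ of non-empty sets. Put
\begin{equation}\label{eq:bump}
b^l_U(x):=\max\{0,1-d(x,U)/l\},\qquad u^l_c:=\sum_{U\in\mcU^l_c}b^l_U.
\end{equation}
For fixed $c$ the supports $\{b^l_U>0\}$ are $l$-disjoint and $(D_l+2l)$-bounded. Thus $u^l_c$ and each of its partial sums is $1/l$-Lipschitz. Moreover $\max_cu^l_c=1$.

We write $\dim$ for covering dimension. A map of compact Hausdorff spaces is \emph{light} if all its fibres are totally disconnected. The first assertion below is the analogue of \cite[Proposition 6.8]{ST}.

\begin{prop}\label{prop:corona}
Let $\asdim\mcX\leq N$ and let $\mcY$ be a family of subspaces of $\mcX$. Then $\dim\nu\mcX\leq N$, and $g\colon\nu\mcY\to\nu\mcX$ is light.
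\end{prop}
\begin{proof}
Let $a\colon\nu\mcY\to\bbR^q$ be continuous and let $\varepsilon>0$. Represent $a$ by a Higson sequence $(a^l)$, and choose a finite set $\Lambda\subseteq\bbR^q$ such that every value of every $a^l$ is within $\varepsilon$ of $\Lambda$. Choose $j(l)\to\infty$ so slowly that $\Var_{D_{j(l)}+2j(l)}(a^l)\to0$. The sequence $(u_c^{j(l)})_l$ defines a function $v_c$ on $\nu\mcX$, and $\max_c v_c=1$.

Consider $Y\in\mcY$ and $U\in\mcU_c^{j(l)}$ such that $b_U^{j(l)}$ does not vanish on $Y$. Pick $y\in Y$ with $b_U^{j(l)}(y)>0$, and pick $\lambda(U,Y)\in\Lambda$ within $\varepsilon$ of $a^l(y)$. Let $v^l_{c,\lambda}$ be the function which on $Y$ is the sum of the $b_U^{j(l)}$ with $\lambda(U,Y)=\lambda$. This is a Higson sequence on $\mcY$, and $|a^l-\lambda|\leq\varepsilon+o(1)$ wherever it is positive.

The resulting functions $v_{c,\lambda}$, $\lambda\in\Lambda$, on $\nu\mcY$ are pairwise orthogonal and have sum $v_c\circ g$. Hence $g^{-1}\{v_c>0\}$ is the disjoint union of the open sets $\{v_{c,\lambda}>0\}$, and $|a-\lambda|\leq\varepsilon$ on $\{v_{c,\lambda}>0\}$.

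A connected subset of a fibre of $g$ lies in one of these sets. As $a$ and $\varepsilon$ were arbitrary, it has at most one point. So $g$ is light.

Now take $\mcY=\mcX$, and let $a$ be a partition of unity subordinate to a given finite open cover of $\nu\mcX$. For small $\varepsilon$ the sets $\{v_{c,\lambda}>0\}$ refine this cover, and each point lies in at most $N+1$ of them.
\end{proof}

\section{Light maps}\label{sec:light}
In this section we prove the topological counterpart of Theorem~\ref{thm:covers}.

\begin{theorem}\label{thm:light}
Let $g\colon Y\to M$ be a light map of compact Hausdorff spaces with $\dim M<\infty$ and $\dim Y\leq n$, where $n\geq2$. Let $\{U_c\}_{c\in C}$ be a finite open cover of $M$. Then there are finite collections $\mcA_1,\dots,\mcA_{n-1}$ of open subsets of $M$ and finite collections $\mcB_1,\mcB_2$ of open subsets of $Y$ with the following properties.
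\begin{enumerate}
\item Each of the $n+1$ collections consists of pairwise disjoint sets.
\item Each $A\in\mcA_j$ lies in some $U_c$, and each $B\in\mcB_j$ lies in some $g^{-1}(U_c)$.
\item The sets $g^{-1}(A)$ and the sets $B$ together cover $Y$.
\end{enumerate}
\end{theorem}

We use three classical facts about compact Hausdorff spaces.
\begin{itemize}
\item[(D1)] If $Z\to Z'$ is light, then $\dim Z\leq\dim Z'$. Indeed, given an open cover of $Z$, the preimage of every sufficiently small open set splits into disjoint open sets refining it.
\item[(D2)] If a finite group $F$ acts on $Z$, then $\dim F\backslash Z=\dim Z$. This is the case of \cite[Proposition 9.2.16]{Pea} used in \cite{Kas}.
\item[(D3)] If $Z'\subseteq Z$ is closed, $\dim Z'\leq n$, and every closed set disjoint from $Z'$ has dimension at most $n$, then $\dim Z\leq n$ \cite[Section 3.1]{Eng}.
\end{itemize}

Let $\Sub_i(Y)$ be the compact Hausdorff space of non-empty subsets of $Y$ with at most $i$ points, topologised as a quotient of $Y^i$. For $g$ as in Theorem~\ref{thm:light}, let $Y_i\subseteq\Sub_i(Y)$ be the closed subspace of those sets which lie in a single fibre. Let $h_i\colon Y_i\to M$ be the induced map.

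\begin{lemma}\label{lem:sub}
The map $h_i$ is light and $\dim Y_i\leq n$.
\end{lemma}
\begin{proof}
The fibre $g^{-1}(m)$ is the inverse limit of its finite partitions $S$ into clopen sets. So $h_i^{-1}(m)$ is the inverse limit of the finite sets $\Sub_i(S)$, and $h_i$ is light.

We have $Y_1=Y$. For $i\geq2$ let $Z\subseteq Y^i$ be the $i$-fold fibre product of $Y$ over $M$. The first projection $Z\to Y$ is light, so $\dim Z\leq n$ by (D1). By (D2) the quotient of $Z$ by the symmetric group $\Sigma_i$ also has dimension at most $n$. The surjection $\Sigma_i\backslash Z\to Y_i$ is injective over $Y_i\setminus Y_{i-1}$. Hence every closed subset of $Y_i$ which misses $Y_{i-1}$ is homeomorphic to a closed subset of $\Sigma_i\backslash Z$. The claim follows from (D3) by induction on $i$.
\end{proof}

For the sheaf theory below we refer to \cite[Chapter II, \S\S4--5]{God}. We use that on a compact Hausdorff space the \v{C}ech cohomology of a presheaf is the cohomology of the associated sheaf. In particular, sheaf cohomology vanishes above the covering dimension.

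\begin{lemma}\label{lem:sheaf}
Let $h\colon Z\to M$ be a light map of compact Hausdorff spaces and let $\mcF$ be a sheaf of modules over the sheaf of rings $h_*\bbZ$. Then $H^q(M;\mcF)=0$ for $q>\dim Z$.
\end{lemma}
\begin{proof}
Put $\mcG:=\bbZ\otimes_{h^{-1}h_*\bbZ}h^{-1}\mcF$. By proper base change, the stalk of $R^qh_*\mcG$ at $m$ is $H^q(Z_m;\mcG|_{Z_m})$, where $Z_m=h^{-1}(m)$. This vanishes for $q>0$, since $Z_m$ is zero-dimensional.

Let $R$ be the ring of locally constant functions $Z_m\to\bbZ$, which is the stalk of $h_*\bbZ$ at $m$. Then $\mcG|_{Z_m}$ is the sheaf $\bbZ\otimes_R\mcF_m$. For every $R$-module $F$ the natural map $F\to H^0(Z_m;\bbZ\otimes_RF)$ is an isomorphism. Indeed, this holds for $F=R$, and both sides are right exact and commute with direct sums because $Z_m$ is compact and zero-dimensional.

Thus $\mcF\cong h_*\mcG$, and $H^q(M;\mcF)\cong H^q(Z;\mcG)=0$ for $q>\dim Z$.
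\end{proof}

We now describe the spaces in which the obstructions arise. For non-empty $I\subseteq C$ let $L_I$ be the $(n-2)$-skeleton and $\Gamma_I$ the $1$-skeleton of the simplex with vertex set $I$. For a finite set $S$ consider the join
\[E(I,S):=L_I*\Gamma_I^S.\]
Here $\Gamma_I^S$ is the product of copies of $\Gamma_I$ indexed by $S$. It is a point if $S=\emptyset$. We fix a total order on $C$ and give $\Gamma_I^S$ the corresponding product triangulation. An inclusion $I\subseteq I'$ and a map $\pi\colon S'\to S$ induce a simplicial map $E(I,S)\to E(I',S')$, which is injective if $\pi$ is surjective.

The complex $L_I$ is $(n-3)$-connected and $\Gamma_I^S$ is connected. Hence $E(I,S)$ is $(n-1)$-connected. In particular it is simply connected, and we may ignore base points in its homotopy groups.

Let $R_i(S)$ be the ring of functions $\Sub_i(S)\to\bbZ$. A map $\pi\colon S'\to S$ induces a ring homomorphism $R_i(S)\to R_i(S')$. The next lemma is a form of the decomposition of a functor into cross-effects.

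\begin{lemma}\label{lem:module}
For $i\geq2$ the group $\pi_iE(I,S)$ is an $R_i(S)$-module, naturally in $I$ and $S$.
\end{lemma}
\begin{proof}
Choose a base vertex in $I$. For $J\subseteq S$ let $e_J$ be the self-map of $\Gamma_I^S$ which keeps the coordinates in $J$ and sends the others to the base vertex. It induces an endomorphism of $\pi_iE(I,S)$, again written $e_J$. This does not depend on the base vertex, since $\Gamma_I$ is connected. We have $e_Je_{J'}=e_{J\cap J'}$ and $e_S=1$.

Let $\chi_J$ be the function on the set of all subsets $T\subseteq S$ which is $1$ if $T\subseteq J$ and $0$ otherwise. The $\chi_J$ form a $\bbZ$-basis of the ring of all integer-valued functions on this set, and $\chi_J\chi_{J'}=\chi_{J\cap J'}$. So this ring acts on $\pi_iE(I,S)$ by $\chi_J\mapsto e_J$. The action is natural: the map induced by $\pi$ intertwines $e_J$ with $e_{\pi^{-1}J}$, and $\chi_J(\pi(T'))=\chi_{\pi^{-1}J}(T')$ for $T'\subseteq S'$.

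It remains to show that the indicator function $\delta_T$ of a single subset $T$ acts as zero if $T=\emptyset$ or $|T|>i$. We have $\delta_\emptyset=\chi_\emptyset$, and $e_\emptyset$ factors through a cone, so it is zero.

For the second case we use the standard homotopy equivalences
\[E(I,S)\longrightarrow\Sigma(L_I\wedge\Gamma_I^S)\longrightarrow\bigvee_{\emptyset\neq T\subseteq S}\Sigma(L_I\wedge\Gamma_I^{\wedge T}).\]
The first is a collapse map. The second pinches the suspension coordinate and applies the projections $\Gamma_I^S\to\Gamma_I^{\wedge T}$. They intertwine $e_J$ with the retraction onto the summands with $T\subseteq J$. The summand for $T$ is homotopy equivalent to a finite wedge of spheres of dimension $n-1+|T|\geq2$.

By Hilton's theorem \cite{Hil}, the $i$-th homotopy group of the wedge is generated by composites $w\circ\alpha$. Here $w$ is an iterated Whitehead product of inclusions of these spheres, defined on a sphere of dimension at most $i$. Suppose that the factors of $w$ come from the summands $T_1,\dots,T_q$, and put $J:=T_1\cup\dots\cup T_q$. Then
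\[i\geq1+\sum_{j=1}^q(n-2+|T_j|)>|J|,\]
and $e_J$ fixes $w\circ\alpha$. If $|T|>i$, then $\delta_T\chi_J=0$, so $\delta_T$ annihilates this generator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
\emph{Step 1: a presheaf of spaces.}
Call a non-empty open set $V\subseteq M$ \emph{small} if $I(V):=\{c\mid V\subseteq U_c\}$ is non-empty. The finite partitions $S$ of $g^{-1}(V)$ into non-empty open sets are directed by refinement. For small $V$ put
\[E(V):=\colim_SE(I(V),S).\]
This is a directed union of finite simplicial complexes. So it is $(n-1)$-connected, and each compact subset lies in one of the $E(I(V),S)$. If $\emptyset\neq V'\subseteq V$ is open, then $I(V)\subseteq I(V')$ and partitions restrict. This gives functorial restriction maps $E(V)\to E(V')$.

For $i\geq2$ let $\mcP_i$ be the presheaf with $\mcP_i(V)=\pi_iE(V)$ for small $V$ and $\mcP_i(V)=0$ otherwise. By Lemma~\ref{lem:module} it is a module over the presheaf of rings $\mcR_i(V):=\colim_SR_i(S)$.

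There is a homomorphism $\mcR_i\to(h_i)_*\bbZ$. It sends $\chi\in R_i(S)$ to the locally constant function whose value at a finite set is the value of $\chi$ on the set of cells of $S$ meeting it. We claim that this is an isomorphism on stalks. Since $g$ is closed, every clopen partition of $g^{-1}(m)$ extends to an open partition over a neighbourhood of $m$. Two open partitions which agree on $g^{-1}(m)$ agree over a smaller neighbourhood. So the stalk of $\mcR_i$ at $m$ is the colimit of $R_i(S)$ over the clopen partitions $S$ of $g^{-1}(m)$. This is the ring of locally constant functions $h_i^{-1}(m)\to\bbZ$, which proves the claim.

The sheaf associated with $\mcP_i$ is therefore an $(h_i)_*\bbZ$-module. Lemmas~\ref{lem:sub} and~\ref{lem:sheaf} give
\begin{equation}\label{eq:vanish}
\check H^{i+1}(M;\mcP_i)=0\qquad\text{for all }i\geq n.
\end{equation}

\emph{Step 2: a section.}
Let $\mcV$ be a finite cover of $M$ by small sets. For a simplex $\sigma$ of its nerve, write $V_\sigma$ for the corresponding intersection. An \emph{$i$-section} over $\mcV$ consists of maps $s_\sigma\colon|\sigma|\to E(V_\sigma)$, for all $\sigma$ of dimension at most $i$, with the following compatibility. Whenever $\sigma\subseteq\tau$, the map $s_\tau$ agrees on $|\sigma|$ with $s_\sigma$ followed by restriction to $E(V_\tau)$. An $n$-section exists because all $E(V_\sigma)$ are $(n-1)$-connected.

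Suppose an $i$-section is given, with $i\geq n$. For each oriented $(i+1)$-simplex $\tau$ it defines a map $\partial|\tau|\to E(V_\tau)$, and thus a class $o(\tau)\in\mcP_i(V_\tau)$. The alternating \v{C}ech cochain $o$ is a cocycle. This is the usual statement from obstruction theory, applied in $E(V_\eta)$ for each $(i+2)$-simplex $\eta$.

A refinement of $\mcV$ comes with a simplicial map of nerves. The section can be pulled back along this map, and its obstruction cocycle is then the pull-back of $o$. By \eqref{eq:vanish} we may pass to a finite refinement on which $o$ is a coboundary, say of the cochain $b$. Change each $s_\sigma$ with $\dim\sigma=i$, relative to $\partial|\sigma|$, by the class $-b(\sigma)$. The new section has obstruction cocycle zero and extends to an $(i+1)$-section.

Repeat this until $i\geq\dim M$, and then pull back to a refinement whose nerve has dimension at most $\dim M$. We obtain a cover $\mcV$ and compatible maps $s_\sigma$ for all simplices $\sigma$. Each $s_\sigma$ takes values in $E(I(V_\sigma),S_\sigma)$ for some finite partition $S_\sigma$.

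\emph{Step 3: the cover.}
Let $\kappa$ be the map from $M$ to the nerve given by a partition of unity subordinate to $\mcV$. Let $\sigma(m)$ be the smallest simplex containing $\kappa(m)$, so that $m\in V_{\sigma(m)}$. Put $s(m):=s_{\sigma(m)}(\kappa(m))$. Let $f_c(m)$ be the barycentric coordinate of $s(m)$ at the vertex $c$ of the first join factor, or $0$ if $c\notin I(V_{\sigma(m)})$. Restriction maps preserve these coordinates, so $f_c$ is continuous.

For $y\in g^{-1}(V)$, projection onto the factor indexed by the cell containing $y$ defines a map $\ev_y\colon E(V)\to L_C*\Gamma_C$. These maps are compatible with restriction. Put $\Phi(y):=\ev_y(s(g(y)))$.

We check that $\Phi$ is continuous at $y$. Let $\sigma=\sigma(g(y))$. A point $y'$ near $y$ lies in the same cell of $S_\sigma$ as $y$, and $\tau:=\sigma(g(y'))$ contains $\sigma$. The continuous map $\ev_{y'}\circ s_\tau$ on $|\tau|$ depends only on $\tau$ and on the cell of $S_\tau$ containing $y'$. So only finitely many such maps occur, and each agrees with $\ev_y\circ s_\sigma$ on $|\sigma|$. Continuity of $\Phi$ now follows from that of $\kappa\circ g$.

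Let $\varphi_c(y)$ be the barycentric coordinate of $\Phi(y)$ at the vertex $c$ of $\Gamma_C$. Then $\sum_cf_c\circ g+\sum_c\varphi_c=1$. The function $f_c$ vanishes outside $U_c$, and $\varphi_c$ vanishes outside $g^{-1}(U_c)$. At each point at most $n-1$ of the $f_c$ and at most two of the $\varphi_c$ are non-zero.

For non-empty $I\subseteq C$ put
\[A_I:=\{m\in M\mid f_c(m)>0\text{ and }f_c(m)>f_{c'}(m)\text{ for all }c\in I,\ c'\notin I\},\]
and define $B_I\subseteq Y$ in the same way from the $\varphi_c$. The collections $\mcA_j:=\{A_I\mid |I|=j\}$ and $\mcB_j:=\{B_I\mid|I|=j\}$ satisfy (1) and (2). A point $m$ at which some $f_c$ is positive lies in $A_I$ for $I=\{c\mid f_c(m)>0\}$, and likewise for the $\varphi_c$. This gives (3).
\end{proof}

\begin{rem}
One collection in $Y$ would not suffice, however large a function of $n$ we allowed for the number of collections in $M$. By \cite{Wil} there is a light open map from the Menger curve onto $[0,1]^N$ for every $N$. The complement of fewer than $N$ disjoint collections of small open sets in the cube contains a large continuum. Since the map is open, this continuum is the image of a continuum in the Menger curve.
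\end{rem}

\section{Proof of the main theorems}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:covers}]
Let $\asdim\mcX\leq N$. By Proposition~\ref{prop:corona}, applied to both families, the map $g\colon\nu\mcY\to\nu\mcX$ is light, $\dim\nu\mcX\leq N$ and $\dim\nu\mcY\leq n$. Let $u_c$ be the function on $\nu\mcX$ represented by the sequence $(u^l_c)_l$ of \eqref{eq:bump}. The sets $U_c:=\{u_c>1/2\}$ cover $\nu\mcX$. Take collections $\mcA_j$ and $\mcB_j$ for this cover as in Theorem~\ref{thm:light}. For each of their members choose a colour $c(A)$ or $c(B)$ as in part (2) of that theorem. We regard members of different collections as distinct.

Shrink the cover of $\nu\mcY$ to a closed cover and apply Urysohn's lemma. This gives functions $f_A\colon\nu\mcX\to[0,1]$ vanishing outside $A$ and $\varphi_B\colon\nu\mcY\to[0,1]$ vanishing outside $B$, such that the maximum of all $f_A\circ g$ and all $\varphi_B$ is $1$. Represent them by real Higson sequences $(f_A^l)$ and $(\varphi_B^l)$. By \eqref{eq:sign} we can fix $l\geq r$ so large that the following hold.
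\begin{enumerate}
\item[(a)] $\min\{f^l_A,f^l_{A'}\}<1/3$ for distinct $A,A'$ in the same collection.
\item[(b)] $\min\{f_A^l,\ 1/2-u^l_{c(A)}\}<1/3$ for all $A$.
\item[(c)] $\Var_r(f_A^l)<1/3$ for all $A$.
\item[(d)] The analogues of (a)--(c) hold for the $\varphi_B^l$ on the members of $\mcY$.
\item[(e)] On each $Y\in\mcY$ the maximum of all $f_A^l$ and all $\varphi_B^l$ exceeds $2/3$.
\end{enumerate}

Fix $X\in\mcX$ and $j$. By (a) and (c), the subsets $\{f_A^l>2/3\}$ of $X$ with $A\in\mcA_j$ are $r$-disjoint. Let $\mcA_{X,j}$ be the collection of $r$-components of their union. By (b), each of these components lies in $\{u_c^l>0\}$ for some $c$. As $l\geq r$, it lies in the support of a single $b_U^l$, so it has diameter at most $D:=D_l+2l$. Define $\mcB_{Y,j}$ in the same way from the $\varphi_B^l$. The covering property is (e).
\end{proof}

The next proof splits the given sequence of scales into blocks, as in the product theorem \cite{BN,Dav}. The use of a few collections at a small scale and many at a large one goes back to \cite{Yam}.

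\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<r_1\leq r_2\leq\cdots$ be given, let $\rho$ be a positive control function for $p$, and put $q:=2k^2$.

Cover $B$ by $R$-bounded collections $\mcV_1,\dots,\mcV_m$ such that $\mcV_i$ is $\rho(r_{qi})$-disjoint. The preimages of the members of $\mcV_i$ are $r_{qi}$-disjoint. Decompose them at scale $r_{qi}$. We obtain $r_{qi}$-disjoint collections $\mcP_{i,a}$ of non-empty sets, for $i\leq m$ and $a\leq k$, which together cover $X$. Their members have images of diameter at most $R$, and they form a family of asymptotic dimension at most $n$ for some $n\geq2$.

Now put $t_j:=r_{qm+jk(n-1)}$. Cover $B$ a second time, by bounded collections $\mcW_1,\dots,\mcW_{m'}$ such that $\mcW_j$ is $(\rho(t_j)+2R)$-disjoint. Put $t:=t_{m'}$. For fixed $j$ the sets $X_W:=p^{-1}(N_R(W))$ with $W\in\mcW_j$ are $t_j$-disjoint. By assumption each $X_W$ is covered by $t$-disjoint collections $\mcZ_{W,1},\dots,\mcZ_{W,k}$ such that all their members form a family $\mcZ$ of finite asymptotic dimension.

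For each $P\in\mcP_{i,a}$ choose $j$ and $W(P)\in\mcW_j$ meeting $p(P)$. Then $P\subseteq X_{W(P)}$. Let $\mcY$ be the family of subspaces $P\cap Z\subseteq Z$, where $Z\in\mcZ_{W(P),b}$ and $b\leq k$. Its members cover $X$, and $\asdim\mcY\leq n$. Apply Theorem~\ref{thm:covers} to $\mcZ$ and $\mcY$ at scale $t$.

For fixed $(i,a,b)$ the sets $P\cap Z$ are $r_{qi}$-disjoint, because $t\geq r_{qi}$. The collections $\mcB_{P\cap Z,1}$ and $\mcB_{P\cap Z,2}$ therefore combine into two bounded, $r_{qi}$-disjoint collections. This gives $q$ collections for each $i$, which we place in positions $q(i-1)+1,\dots,qi$.

For fixed $(j,b)$ the sets $Z\in\mcZ_{W,b}$ with $W\in\mcW_j$ are $t_j$-disjoint. So the collections $\mcA_{Z,1},\dots,\mcA_{Z,n-1}$ combine into $n-1$ bounded, $t_j$-disjoint collections. This gives $k(n-1)$ collections for each $j$, which we place in the block of positions ending at $qm+jk(n-1)$.

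Together these collections cover $X$, and the one in position $s$ is $r_s$-disjoint.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
The projection $p\colon G\to Q$ is bornologous. The preimage of a set of diameter at most $R$ lies in a left translate of the preimage of the $R$-ball about the identity. That ball is finite, so its preimage lies in $N_D(H)$ for some $D$. The corollary now follows from Theorem~\ref{thm:main} and parts (1) and (2) of Lemma~\ref{lem:dec}.
\end{proof}

Corollary~\ref{cor:fdc} follows from Lemma~\ref{lem:dec}(3) and Theorem~\ref{thm:main} with $B$ a point.

For linear groups we use two results of Guentner, Tessera and Yu. A \emph{discrete norm} on a field is an ultrametric absolute value with discrete value group. An \emph{archimedean norm} is an absolute value coming from an embedding into $\bbC$. Each such norm $\gamma$ on a field $F$ defines a length function $\ell_\gamma$ on $\GL_d(F)$. A set of matrices is $\ell_\gamma$-bounded if and only if $\gamma$ is bounded on the entries of its elements and of their inverses.

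\begin{prop}[{\cite[Section 3]{GTY12}}]\label{prop:gty}
Let $A$ be a finitely generated integral domain with fraction field $F$.
\begin{enumerate}
\item For every discrete or archimedean norm $\gamma$ on $F$, the left-invariant metric on $\GL_d(F)$ defined by $\ell_\gamma$ has finite asymptotic dimension.
\item There is a finite set $\Delta_A$ of discrete norms on $F$ with the following property. For every $s>0$ there is a finite set $\Omega_{A,s}$ of archimedean norms such that
\[\{x\in A\mid\gamma(x)\leq s\text{ for all }\gamma\in\Delta_A,\ \ \gamma(x)\leq s'\text{ for all }\gamma\in\Omega_{A,s}\}\]
is finite for every $s'>0$.
\end{enumerate}
\end{prop}

By (1), a finite sum of length functions $\ell_\gamma$ also defines a metric of finite asymptotic dimension.

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Finitely generated abelian groups have finite asymptotic dimension. The solvable case therefore follows from Corollary~\ref{cor:ext} by induction on the derived length, with $H$ the last non-trivial term of the derived series.

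Now let $G\leq\GL_d(K)$. We may assume that $K=\{x_1,x_2,\dots\}$ is countable. Let $\Lambda_j$ be the additive group generated by $1$ and the products $x_{i_1}\cdots x_{i_q}$ with $i_1+\dots+i_q\leq j$. Each $\Lambda_j$ is finitely generated, $\Lambda_i\Lambda_j\subseteq\Lambda_{i+j}$, and every finitely generated additive subgroup of $K$ lies in some $\Lambda_j$. Let $\ell(g)$ be the least $j\geq0$ such that all entries of $g$ and $g^{-1}$ lie in $\Lambda_j$. This is a length function. Let $B$ be the group $G$ with the left-invariant metric it defines.

Let $A\subseteq K$ be a finitely generated subring. We claim that a subset of $A$ is bounded for all $\gamma\in\Delta_A$ if and only if it lies in some $\Lambda_j$. Ultrametric norms are bounded on finitely generated additive groups, which gives one direction. Conversely, the set of $x\in A$ with $\gamma(x)\leq s$ for all $\gamma\in\Delta_A$ is an additive group. By Proposition~\ref{prop:gty}(2) it maps to $\bbC^{\Omega_{A,s}}$ with finite kernel and discrete image, so it is finitely generated. This proves the claim.

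It follows that $\ell$ and $\sum_{\gamma\in\Delta_A}\ell_\gamma$ have the same bounded sets in $\GL_d(A)$. Hence $\GL_d(A)$ has finite asymptotic dimension with respect to $\ell$. For an integer $r$, the $r$-components of $B$ are the left cosets of a subgroup of $\GL_d(A)$, where $A$ is the ring generated by $\Lambda_r$. So $B$ is $1$-decomposable. By Theorem~\ref{thm:main}, applied to the constant map, $B$ has asymptotic property C.

The identity $G\to B$ is bornologous. For an integer $R$, the preimage of a set of diameter at most $R$ lies in a left translate of $S:=\{g\in G\mid\ell(g)\leq R\}$. By Theorem~\ref{thm:main} it remains to show that $S$ has finite asymptotic dimension in the proper metric of $G$.

Let $A$ be the ring generated by $\Lambda_R$. The elements of $S^{-1}S$ lie in $\GL_d(A)$ and have entries in $\Lambda_{2R}$. So all $\gamma\in\Delta_A$ are bounded on these entries by some $s$. Put $\ell':=\sum_{\gamma\in\Omega_{A,s}}\ell_\gamma$. By Proposition~\ref{prop:gty}(2), a subset of $S^{-1}S$ is $\ell'$-bounded if and only if it is finite. On $S$ the proper metric is therefore coarsely equivalent to the metric defined by $\ell'$, which has finite asymptotic dimension.
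\end{proof}

\end{document}
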